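\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A Self-Shielding Limit on $\gamma$-Ray Transparent Sources of the Medium-Energy IceCube Neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The case for hidden sources of the 10--100~TeV IceCube neutrinos has relied on a $\sim3\sigma$ tension with the extragalactic $\gamma$-ray background, which eased when a spectral break was found near 30~TeV. We derive a much stronger limit for the photohadronic scenario in which that tension was obtained, without using $\gamma$-ray data. The Baldin sum rule sets a minimum proton column for a given ratio of neutrinos to target light, and the synchrotron photons of that column absorb the pionic $\gamma$ rays. For magnetically confined one-zone sources larger than $\sim10^{15}$~cm, with proton index 2.74--3 above 10~TeV, the transparent fraction of the flux is at most 9\% even if their target light equals the whole soft X-ray background. It is at most 1\% if they emit as much as blazars. The limit holds for any redshift evolution, target spectrum and confinement time.
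\end{abstract}

\maketitle

\section{Introduction}

More than a decade after their discovery~\cite{IC13}, most high-energy cosmic neutrinos still have no identified source. A general clue comes from the neutral pions that accompany their charged parents. If the resulting $\gamma$ rays leave the source, they cascade into the extragalactic $\gamma$-ray background (EGB), where little room is left for them~\cite{MAL,MGA,Bechtol}. Capanema, Esmaili and Murase~\cite{CEM} quantified this for photohadronic ($p\gamma$) sources that follow the star formation rate and whose spectrum breaks at the pion production threshold. They found a tension of $\gtrsim3\sigma$ for a break at 10~TeV, and $\sim5\sigma$ for a break at 1~TeV.

Later work has weakened this evidence. With a more flexible model of the EGB, the 10~TeV case falls to $\sim2\sigma$, and an exclusion for every redshift evolution needs the spectrum to continue to TeV energies~\cite{CES} (see also Ref.~\cite{FGH}). IceCube has instead found a break near 30~TeV~\cite{IC25}, which several authors attribute to the $p\gamma$ threshold~\cite{KFHH,WFB,Barger}. Ref.~\cite{KFHH} fits it with $E^{-3.1}$ protons on a 0.12~keV blackbody, and finds that fully transparent sources are then compatible with the {\it Fermi} data. Thus, although NGC~1068 shows that hidden sources exist~\cite{NGC}, the EGB no longer firmly requires them to dominate.

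A second argument is due to Murase, Guetta and Ahlers~\cite{MGA}. A limited cosmic-ray power requires efficient $p\gamma$ interactions, and the X-ray targets then absorb GeV photons. This leaves two gaps. First, it takes the interaction length to be the source size, whereas confined protons can interact efficiently with a dilute target. Second, as those authors note, a narrow thermal target does not stop the pionic photons themselves. This is the kind of target used in Ref.~\cite{KFHH}.

This work addresses both gaps with an absorber that the protons supply themselves: their far-infrared synchrotron radiation. We show that it caps the number of neutrinos that a transparent source can emit per unit energy of target light, and we compare this cap with the X-ray background. The individual processes are standard and are included in numerical hadronic models~\cite{DMPR}. Other forms of self-quenching are known~\cite{KM,SK}, and neutrino fluxes have long been tied to cosmic X-ray luminosities~\cite{Stecker,YM}. To our knowledge, the cap and the resulting limit are new.

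\section{Modeling of $\nu$ Yield and $\gamma$-ray Opacity}

We use the standard one-zone description. A source is a uniform sphere of radius $R$ and volume $V$, steady over a light-crossing time. It contains a tangled magnetic field $B$ and isotropic protons and photons. A photon made inside travels on average $\ell=3R/4$ before leaving, so target photons of luminosity $L_t$ have energy density $U_t=L_t\ell/(cV)$. Their spectrum $n(\varepsilon)$ is arbitrary. We neglect the effect of thermal plasma on radiation near $10^{12}$~Hz, which is justified for transparent $p\gamma$ sources in the Appendix.

Let $u(\gamma)=\gamma^2m_pc^2\,{\rm d}n_p/{\rm d}\gamma$ be the proton energy density per logarithm of the Lorentz factor, for $\gamma\geq1$. We assume that the local index of ${\rm d}n_p/{\rm d}\gamma$ lies between 2 and 3 and does not decrease with energy. This covers single power laws and spectra that steepen. Let $s=2+q$ be the index at $\gamma_b=10^4$ (about 10~TeV), and let $u_b=u(\gamma_b)$. The range of the index and the concavity of $\ln u$ in $\ln\gamma$ give
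\begin{equation}\label{eq:env}
u_b\min\left(1,\frac{\gamma_b}{\gamma}\right)\leq u(\gamma)\leq u_b\left(\frac{\gamma_b}{\gamma}\right)^{q}.
\end{equation}
The total proton energy density therefore obeys $U_p\geq u_b(1+\ln\gamma_b)>10u_b$.

We characterize a source by its proton energy column $\Sigma=u_b\ell$ and by the ratio of proton to magnetic pressure, $\beta=(U_p/3)/(B^2/8\pi)$. We call the source magnetically confined if $\beta\leq1$, but keep $\beta$ general. By these definitions,
\begin{equation}\label{eq:B}
B^2\geq\frac{80\pi\Sigma}{3\beta\ell}~.
\end{equation}

We first bound the neutrino yield. Let $\dot M$ be the all-flavor emission rate when each neutrino is counted with weight $(\varepsilon_\nu/E_*)^q$, where $E_*=0.05\gamma_bm_pc^2=469$~GeV. A target photon at angle $\arccos\mu$ has energy $\omega=\gamma\varepsilon(1-\mu)$ in the proton frame. Let $z_q(\omega)$ be the mean of $\sum x^q$ over the neutrinos from one interaction, where $x$ is their fraction of the proton energy. Then
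\begin{align}
\dot M={}&cV\int\frac{u(\gamma)\,{\rm d}\gamma}{m_pc^2\gamma^2}\left(\frac{\gamma}{0.05\gamma_b}\right)^{q}\int{\rm d}\varepsilon\,n(\varepsilon)\nonumber\\
&\times\int_{-1}^{1}\frac{{\rm d}\mu}{2}(1-\mu)\,\sigma_{p\gamma}(\omega)z_q(\omega)~.
\end{align}
We insert the upper bound of Eq.~(\ref{eq:env}) and use ${\rm d}\gamma/\gamma^2=\varepsilon(1-\mu)\,{\rm d}\omega/\omega^2$. The three integrals separate. Since $(1-\mu)^2$ averages to $4/3$,
\begin{equation}
\dot M\leq\frac43\,\frac{SZ_q}{0.05^q}\,\frac{u_b\,cU_tV}{m_pc^2}~,\qquad S=\int\frac{\sigma_{p\gamma}}{\omega^2}\,{\rm d}\omega~,
\end{equation}
where $Z_q$ is the average of $z_q$ with weight $\sigma_{p\gamma}/\omega^2$. The shape of the target spectrum has dropped out.

The integral $S$ is fixed by the Baldin sum rule~\cite{Baldin,GHP} to be $1.40\times10^{-27}~{\rm cm^2\,GeV^{-1}}$. We allow on average one charged pion per interaction, carrying 20\% of the proton energy. This is twice the usual $p\gamma$ yield and exceeds the actual one (see Appendix). It gives $Z_0\leq3$ and $Z_1\leq0.15$, so that $Z_q\leq Z_0^{1-q}Z_1^q\leq3\times0.05^q$ by H\"older's inequality. Hence
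\begin{equation}\label{eq:yield}
\dot M\leq\frac{4S\,u_b\,cU_tV}{m_pc^2}=\frac{4S\Sigma}{m_pc^2}\,L_t~.
\end{equation}
Cooling of pions and muons can only lower $\dot M$. Equation~(\ref{eq:yield}) holds separately for each band of target photons, so $L_t$ need include only the band responsible for the neutrinos considered.

A large yield thus needs a large column, but a large column is opaque. Let $\tau$ be the optical depth over the length $\ell$ for a photon of energy $\varepsilon_\gamma$ to make a pair on the proton synchrotron radiation. Define
\begin{equation}
\hat\Sigma=\frac{\Sigma}{\Sigma_0}~,\quad\hat\ell=\frac{\ell}{10^{15}~{\rm cm}}~,\quad\hat\varepsilon=\frac{\varepsilon_\gamma}{200~{\rm TeV}}~,
\end{equation}
with $\Sigma_0=2\times10^{17}~{\rm erg\,cm^{-2}}$. In the Appendix we show that Eq.~(\ref{eq:B}) and the lower bound of Eq.~(\ref{eq:env}) imply
\begin{equation}\label{eq:tau}
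\tau\geq1.04\,\min\left[\frac{\hat\Sigma^{7/4}\hat\ell^{1/4}\hat\varepsilon^{1/2}}{\beta^{3/4}}\,,\ \frac{\hat\Sigma^2\hat\varepsilon}{\beta}\right],
\end{equation}
and that the escape probability obeys $P\leq1/(1+\tau)$. Any other absorber lowers $P$ further.

To combine the two bounds, set
\begin{equation}\label{eq:h}
h=\max\left[\beta^{3/7}\hat\ell^{-1/7}\hat\varepsilon^{-2/7},\ \beta^{1/2}\hat\varepsilon^{-1/2}\right]
\end{equation}
and $y=\hat\Sigma/h$. Then $\tau\geq1.04\min(y^{7/4},y^2)$. The maximum of $y/(1+1.04y^m)$ is 0.494 for $m=7/4$ and 0.490 for $m=2$. Therefore $P\Sigma\leq h\Sigma_0/2$ for every $\Sigma$, and Eq.~(\ref{eq:yield}) becomes
\begin{equation}\label{eq:cap}
P\dot M\leq h\,\frac{L_t}{\mathcal E}~,\qquad\mathcal E=\frac{m_pc^2}{2S\Sigma_0}=2.68~{\rm PeV}~.
\end{equation}
For $h\leq1$, a transparent source must radiate at least 2.68~PeV of target light per weighted neutrino. Neither the proton power nor the confinement time appears, because both the yield and the opacity depend only on the protons present at a given moment.

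\section{Multimessenger Analyses}

The weighted neutrino count can be bounded with the measured part of the spectrum alone. The flux $\Phi(E)$ from pion decay does not increase with energy~\cite{Gaisser}; this is the floor also used in Refs.~\cite{MGA,CEM}. The weighted flux of any source is therefore at least
\begin{equation}\label{eq:M}
M[\Phi]=\int_{E_1}^\infty\left(\frac{E}{E_*}\right)^{q}\Phi\,{\rm d}E+\frac{E_1\Phi(E_1)}{1+q}\left(\frac{E_1}{E_*}\right)^{q}.
\end{equation}
We take $E_1=15$~TeV, which is inside the sensitive range of both IceCube analyses used below. For their spectra, more than three quarters of $M$ comes from below 100~TeV.

Since $M$ is linear in $\Phi$, we can define the transparent fraction contributed by sources with diffuse fluxes $\Phi_i$ as
\begin{equation}
f(E_\gamma)=\frac{\sum_iP_i(E_\gamma)\,M[\Phi_i]}{M[\Phi_{\rm obs}]}~,
\end{equation}
where $E_\gamma$ is the photon energy redshifted to the Earth. The hypothesis tested in Ref.~\cite{CEM} is $f=1$ at all pionic energies. Unless stated otherwise we quote $f$ at $E_\gamma=200$~TeV, the counterpart of a 100~TeV neutrino. The data enter through a single energy intensity,
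\begin{equation}
I_*=\mathcal E\,M[\Phi_{\rm obs}]~.
\end{equation}

We compare $I_*$ with two energy budgets.
\begin{enumerate}
\item[\textbf{A}.] \textbf{Target light}: Let $I_t$ be the total intensity of the target photons of these sources at the Earth, before any absorption on the way. Summing Eq.~(\ref{eq:cap}) over sources gives, for $E_\gamma\leq200$~TeV,
\begin{equation}\label{eq:main}
f(E_\gamma)\leq\langle G\rangle\,\frac{I_t}{I_*}\left(\frac{200~{\rm TeV}}{E_\gamma}\right)^{1/2}.
\end{equation}
The average is weighted by target light. For sources without relativistic bulk motion (see Appendix),
\begin{align}\label{eq:G}
G={}&\max(1,\beta^{1/2})\,\max(1,\hat\ell^{-1/7})\nonumber\\
&\times(1+z)^{19/7-s}~.
\end{align}
If $\beta\leq1$, $\ell\geq10^{15}$~cm and $s\geq19/7\simeq2.71$, then $G\leq1$ at every redshift.

\item[\textbf{B}.] \textbf{Proton power}: Equation~(\ref{eq:yield}) also gives a form of the argument of Ref.~\cite{MGA}, valid for any $\beta$. Suppose the targets lie below $\varepsilon_m=3$~keV and the optical depth on them is at most 1 for all $\varepsilon_\gamma\geq\varepsilon_a=m_e^2c^4/\varepsilon_m$. Averaging this depth with the normalized weight $\varepsilon_a\,{\rm d}\varepsilon_\gamma/\varepsilon_\gamma^2$ and using Eq.~(\ref{eq:eta}) gives $(11/90)\sigma_TU_t\ell/\varepsilon_m\leq1$, that is, $U_t\ell\leq0.30\,\Sigma_0$.

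If protons must be replaced in a time $\chi\ell/c$, their power is $L_p\geq10u_bcV/(\chi\ell)$. Equation~(\ref{eq:yield}) then gives $\dot M\leq0.06\chi L_p/\mathcal E$. The share of the flux from such sources obeys
\begin{equation}\label{eq:methodB}
f\leq0.06\,\langle\chi(1+z)^{3-s}\rangle\,\frac{I_p}{I_*}~,
\end{equation}
where $I_p$ is the intensity that the proton power would produce if it were radiated, and also sets the weights in the average.
\end{enumerate}

Method \textbf{A} gives the new limit. We use method \textbf{B} only to see how much room remains for weakly magnetized sources.

\section{Results}

A threshold near 30~TeV requires targets of 0.1--1~keV~\cite{KFHH}. We therefore write $I_t=\zeta I_X$, where $I_X=50~{\rm keV\,cm^{-2}\,s^{-1}\,sr^{-1}}$ is the extragalactic X-ray background below 5~keV. Most of this background comes from accretion flows in active galactic nuclei (AGNs). Blazars, the main known class of X-ray sources from which $\gamma$ rays escape, account for about 12\% of its soft part~\cite{Giommi,DB}. Table~\ref{tab} lists the limits for the combined fit (CF) and the medium-energy starting events (MESE) of Ref.~\cite{IC25}. All entries follow from the closed form in Eq.~(\ref{eq:closed}).

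\begin{table}[b]
\caption{\label{tab}The intensity $I_*$, in ${\rm keV\,cm^{-2}\,s^{-1}\,sr^{-1}}$, and the upper limit on $f/\zeta$ from method \textbf{A}, for $\beta\leq1$ and $\ell\geq10^{15}$~cm. The last three rows hold for any redshift distribution. The limits in the first two assume a light-weighted mean redshift of at most 1.2.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
 & \multicolumn{2}{c}{$I_*$} & \multicolumn{2}{c}{Limit on $f/\zeta$}\\
$s$ & CF & MESE & CF & MESE\\
\hline
2.00 & 37 & 47 & 2.4 & 1.9\\
2.53 & 250 & 320 & 0.23 & 0.18\\
2.74 & 590 & 740 & 0.085 & 0.068\\
2.84 & 900 & 1130 & 0.056 & 0.044\\
3.00 & 1820 & 2280 & 0.027 & 0.022\\
\end{tabular}
\end{ruledtabular}
\end{table}

By the threshold scenario we mean that the break comes from the $p\gamma$ threshold alone, with protons following one power law from 10~TeV upward. Their index must then be at least that of the neutrinos above the break~\cite{MGA}, which is 2.74 for CF and 2.84 for MESE. The weaker of the two data sets gives
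\begin{equation}\label{eq:result}
f\leq0.085\,\zeta~.
\end{equation}
Fully transparent sources would have to outshine the soft X-ray background by a factor of about 12. With a blazar-sized share of that background, the limit is 1\%. The fit of Ref.~\cite{KFHH}, with $s=3.1$, lies just beyond our range, and the nearest row of the table is three times more restrictive than Eq.~(\ref{eq:result}).

We can also make a direct comparison with Ref.~\cite{CEM}. Consider the shower spectrum used there, with index 2.53, made flat below 10~TeV. Taking $s=2.53$, $E_1=10$~TeV and a mean redshift of 1.2, we find $I_*=380~{\rm keV\,cm^{-2}\,s^{-1}\,sr^{-1}}$ and $f\leq0.15\zeta$. For this case the EGB only disfavors $f=1$ at $2$--$3\sigma$~\cite{CEM,CES}.

The margin is much larger than the errors of the neutrino data. Let us move the CF normalization, upper index and break energy all by twice their errors in the unfavorable direction, to 1.55, 2.60 and $10^{4.57}$~GeV, and make the spectrum flat below the break. At $s=2.74$ the limit is still $f\leq0.19\zeta$.

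The value of $\zeta$ is less certain. Redshifted targets can fall below 0.3~keV, where the background is extrapolated, and host galaxies can absorb them, so $\zeta$ may exceed unity. A comparison free of both problems is with all the light released by black hole accretion, $I_{\rm acc}\approx1600~{\rm keV\,cm^{-2}\,s^{-1}\,sr^{-1}}$. For $s=2.74$--3, transparent sources would need $0.4$--$1.4$ times $I_{\rm acc}$ in soft X-rays alone.

The limit degrades slowly when the assumptions are relaxed.

\emph{Photon energy.} Equation~(\ref{eq:result}) becomes $0.16\zeta$ at $E_\gamma=60$~TeV, the counterpart of the spectral peak. For $\zeta=0.12$, $f$ stays below 0.15 down to 1~TeV and below one half down to 100~GeV.

\emph{Proton spectrum.} The derivation holds for any $\gamma_b\geq10^4$, with $I_*\propto\gamma_b^{-q}$. If the protons follow $E^{-2}$ and steepen only near 1~PeV, the first row of Table~\ref{tab} applies. It gives $f<0.3$ for $\zeta=0.12$, but no limit for $\zeta=1$.

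\emph{Size and geometry.} Reducing $\ell$ to $10^{13}$~cm costs a factor of 1.9. If the targets come from a central source or cross a static zone from outside, their mean path is $R$ or $4R/3$, which costs at most a factor of $16/9$.

\emph{Magnetic field.} The limit stays below one half up to $\beta\approx35$ for $\zeta=1$, and up to $\beta\approx2400$ for $\zeta=0.12$. For weaker fields, method \textbf{B} with $I_p=0.1I_{\rm acc}$ and $z=1.5$ gives $f\lesssim0.02\chi$. To evade both, a source must hold its protons for tens of light-crossing times or longer, while their pressure far exceeds that of its field.

\section{Summary and Discussions}

A photohadronic source cannot raise its neutrino yield per target photon indefinitely and remain transparent, because the protons that raise the yield also radiate the absorber. Equation~(\ref{eq:cap}) expresses this for an arbitrary target spectrum and confinement time. In the threshold scenario it limits the transparent fraction of the medium-energy flux to 9\% for $\zeta=1$ and 1\% for $\zeta=0.12$. The latest comparison with the {\it Fermi} data allows 100\%~\cite{KFHH}. Our limit uses no model of the EGB or of intergalactic cascades. It cannot be avoided by moving the sources to high redshift, an option left open in Ref.~\cite{CEM}. It is also conservative in ignoring all absorbers other than proton synchrotron photons, such as radiation from electrons, pairs and dust.

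The gain in strength comes with a narrower scope than that of the EGB test. The result is an inequality within a one-zone model, and we do not assign it a significance in $\sigma$. It does not apply to $pp$ sources, to proton spectra harder than $E^{-2}$, or to relativistic jets whose targets are external. Moreover, it establishes opacity at TeV--PeV energies. The absorbed energy reappears at tens of GeV and below, and whether it then escapes depends on the X-ray density of the source.

Within this scope, the sources either absorb their own pionic photons or emit many times the observed soft X-ray background. This supports compact, opaque sites such as AGN coronae~\cite{MKMB}. Equation~(\ref{eq:cap}) can also be applied to single objects. A source seen in both neutrinos and unattenuated $\gamma$ rays, but with too few X-rays to satisfy it, would point to $pp$ interactions, a hard proton spectrum or a very weak field.

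\appendix

\section{Optical depth and escape probability}

Let $\nu_B=3eB/(4\pi m_pc)=2287\,(B/{\rm G})$~Hz, and let $\alpha$ be the fine-structure constant. For ${\rm d}n_p/{\rm d}\gamma=K\gamma^{-p}$ in a tangled field, the number of synchrotron photons emitted per unit volume, time and $\ln\nu$ is~\cite{BG}
\begin{equation}\label{eq:syn}
\frac{8\pi}{3}\,\alpha\,a(p)\,K\nu_B\left(\frac{\nu}{\nu_B}\right)^{-(p-1)/2},
\end{equation}
with $a(1)=0.2834$ and $a(2)=0.1032$. Multiplying by $\ell/c$ gives their density.

Let $\nu_0=m_e^2c^4/(2\pi\hbar\varepsilon_\gamma)=3.157\times10^{11}\hat\varepsilon^{-1}$~Hz be the threshold for pair production, and let $\bar\sigma(\nu/\nu_0)$ be the angle-averaged cross section, including the flux factor. Its moments are~\cite{Svensson}
\begin{equation}\label{eq:eta}
\int_1^\infty\bar\sigma(v)\,v^{-j-1}\,{\rm d}v=\eta(j)\,\sigma_T~,
\end{equation}
with $\eta(0)=7/12$, $\eta(1/2)=0.2367$ and $\eta(1)=11/90$.

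The emission rate of one proton per $\ln\nu$ is $\alpha\nu_B$ times a function of $\nu/(\gamma^2\nu_B)$. For any proton spectrum, the optical depth therefore has the form
\begin{equation}
\tau=\frac{\alpha\sigma_T\nu_B\ell^2}{m_pc^3}\int\frac{{\rm d}\gamma}{\gamma^2}\,u(\gamma)\,k\!\left(\frac{\gamma}{\gamma_0}\right),
\end{equation}
where $\gamma_0=(\nu_0/\nu_B)^{1/2}$ and $k\geq0$ is a fixed kernel. A cutoff of the proton spectrum far above $\gamma_0$ is immaterial. We need only two moments of $k$. Comparison with Eqs.~(\ref{eq:syn}) and (\ref{eq:eta}) gives
\begin{equation}
k_p\equiv\int t^{-p}k(t)\,{\rm d}t=\frac{8\pi}{3}\,a(p)\,\eta\!\left(\frac{p-1}{2}\right),
\end{equation}
so $k_1=1.385$ and $k_2=0.2046$.

The lower bound of Eq.~(\ref{eq:env}) now gives $\tau\geq\tau_2\,g(w)$, with $w=\gamma_0/\gamma_b$ and
\begin{align}
\tau_2&=k_2\,\alpha\sigma_T\,\frac{\Sigma}{m_pc^2}\,\frac{\nu_B\ell}{c\gamma_0}~,\\
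g(w)&=\frac{1}{k_2}\int\frac{{\rm d}t}{t^2}\,k(t)\min\left(1,\frac{1}{wt}\right).
\end{align}
The integrand shows that $g(w)$ decreases and $wg(w)$ increases with $w$. Hence $g(w)\geq g(w_0)\min(1,w_0/w)$ for any $w_0$. Also, $\min(1,1/v)\geq1-v/4$ for all $v>0$, so $g(w_0)\geq1-k_1w_0/(4k_2)$.

We choose as reference point $\hat\Sigma=\hat\ell=\hat\varepsilon=1$ and $B_0=129.4$~G, which saturates Eq.~(\ref{eq:B}) for $\beta=1$. There $\nu_B=2.96\times10^5$~Hz, $\gamma_0=1033$ and $\Sigma_0/(m_pc^2)=1.330\times10^{20}~{\rm cm^{-2}}$. These give $\tau_2=1.263$ and $g(w_0)\geq0.825$, with a product above 1.04. Since $\tau_2\propto\Sigma\ell B^{3/2}\varepsilon_\gamma^{1/2}$ and $w\propto(B\varepsilon_\gamma)^{-1/2}$, at any other point
\begin{equation}
\tau\geq1.04\,\hat\Sigma\hat\ell\,\min\left[\hat B^{3/2}\hat\varepsilon^{1/2},\ \hat B^2\hat\varepsilon\right],
\end{equation}
where $\hat B=B/B_0$. Equation~(\ref{eq:B}) reads $\hat B^2\geq\hat\Sigma/(\beta\hat\ell)$, and Eq.~(\ref{eq:tau}) follows.

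The escape probability is the mean of $e^{-\tau r/\ell}$ over the distance $r$ to the surface. This distance has density $(3/4R)(1-r^2/4R^2)$ on $[0,2R]$, with mean $\ell$. The density is log-concave, so its difference from the exponential density of the same mean has the sign pattern $(-,+,-)$. Subtracting from $e^{-\tau r/\ell}$ its chord through the two crossing points gives the opposite pattern, by convexity. The chord has the same mean under both densities. The mean of $e^{-\tau r/\ell}$ is therefore larger for the exponential density, where it equals $1/(1+\tau)$.

Finally, we estimate the plasma effects that were neglected. For $p\gamma$ losses to exceed $pp$ losses, the gas density must be below about $0.07~{\rm mb}/30~{\rm mb}$ times the density of targets. Transparency at GeV energies limits the target column to $\sim10^{25}~{\rm cm^{-2}}$. The gas column is then $\lesssim2\times10^{22}~{\rm cm^{-2}}$; a $p\gamma$ source with much more gas is already hidden in the sense of Ref.~\cite{MGA}. At the reference point this gas is Thomson thin, and its free-free depth is small for $T\gtrsim10^4$~K. Razin suppression for the relevant protons, $\gamma\sim3\times10^3$, sets in near $10^{11}$~Hz, well below the absorbers at $\sim10^{12}$~Hz. The brightness temperature at $\nu_0$ is only 0.4~keV, so self-absorption by relativistic particles is negligible. All these effects weaken in larger sources.

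\section{Redshift and bulk motion}

Let $D=\delta/(1+z)$, where $\delta$ is the Doppler factor. Neutrinos and target photons are both emitted isotropically in the source frame. Their energies are multiplied by $D$, and their number fluxes by a common factor. The ratio of weighted neutrino flux to target energy flux thus gains a factor $D^{q-1}$, while $\varepsilon_\gamma=E_\gamma/D$. For a source contributing target intensity $I_i$, Eq.~(\ref{eq:cap}) gives $P_iM[\Phi_i]\leq D^{q-1}hI_i/\mathcal E$.

For $E_\gamma\leq200$~TeV, Eq.~(\ref{eq:h}) implies $D^{q-1}h\leq G\,(200~{\rm TeV}/E_\gamma)^{1/2}$, with
\begin{align}
G={}&\max(1,\beta^{1/2})\,\max(1,\hat\ell^{-1/7})\nonumber\\
&\times\max\left(D^{q-5/7},D^{q-1/2}\right).
\end{align}
Summing over $i$ gives Eq.~(\ref{eq:main}), and setting $\delta=1$ gives Eq.~(\ref{eq:G}). For $s<19/7$ the redshift factor is concave, so its average is at most its value at the mean redshift, as used in Table~\ref{tab}. A jet with $D=5$ and $s=2.74$ has a last factor of 1.5, and $I_t$ then refers to harder X-rays.

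\section{$\nu$, X-ray and photoproduction data}

The broken power laws of Ref.~\cite{IC25} have indices $s_1$ and $s_2$ below and above $E_{\rm br}$. The all-flavor flux at 100~TeV is $3\phi_0\times10^{-18}~{\rm GeV^{-1}cm^{-2}s^{-1}sr^{-1}}$. For CF, $\phi_0=1.77^{+0.15}_{-0.11}$, $s_1=1.31^{+0.50}_{-1.21}$, $s_2=2.74^{+0.06}_{-0.07}$ and $\log_{10}(E_{\rm br}/{\rm GeV})=4.39^{+0.09}_{-0.08}$. For MESE the central values are 2.28, 1.72, 2.84 and 4.52. With $\rho=E_1/E_{\rm br}$ and $b=1+q-s_1$, Eq.~(\ref{eq:M}) gives
\begin{align}\label{eq:closed}
M={}&E_{\rm br}\Phi(E_{\rm br})\left(\frac{E_{\rm br}}{E_*}\right)^q\nonumber\\
&\times\left[\frac{1}{s_2-1-q}+\frac{1-\rho^b}{b}+\frac{\rho^b}{1+q}\right].
\end{align}
Energies above 5~PeV contribute less than 2\%. In units of ${\rm cm^{-2}s^{-1}sr^{-1}}$, $E_{\rm br}\Phi(E_{\rm br})$ is $6.12\times10^{-12}$ for CF and $5.23\times10^{-12}$ for MESE. For example, CF with $q=0.74$ gives $M=6.12\times10^{-12}\times18.7\times1.91=2.18\times10^{-10}$ in the same units.

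The extragalactic X-ray background in the 0.3--7~keV band is $10.91\,(E/{\rm keV})^{-1.45}~{\rm keV^{-1}cm^{-2}s^{-1}sr^{-1}}$~\cite{Cappelluti}. Its energy intensity below 5~keV is $48~{\rm keV\,cm^{-2}s^{-1}sr^{-1}}$, of which one fifth is extrapolated below 0.3~keV. We round this to $I_X$. For $I_{\rm acc}$ we use the So{\l}tan argument~\cite{Soltan}, with a black hole density of $4\times10^5M_\odot\,{\rm Mpc^{-3}}$~\cite{Shankar}, a radiative efficiency of 0.1 and a typical redshift of 1.5.

The Baldin sum rule gives $S=2\pi^2(\alpha_E+\beta_M)/(\hbar c)$, where the sum of the proton polarizabilities, evaluated from photoabsorption data, is $(14.0\pm0.2)\times10^{-4}~{\rm fm^3}$~\cite{GHP}. Single-pion production makes up 81\% of $S$~\cite{SAID}. About 60\% of that is $n\pi^+$, in which the pion takes on average less than a quarter of the proton energy. This channel thus contributes about 0.49 charged pions and an energy fraction below 0.12 per interaction. To reach our adopted values of 1 and 0.2, the remaining 19\% would need 2.7 charged pions carrying 40\% of the energy. Those interactions are mostly two- and three-pion events, which give less.

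\end{document}
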